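\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Po}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\fin}{\ \rule{5pt}{5pt}\medskip}

\title{Darboux linearization and long-time behavior of von Neumann equations with non-Abelian nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The von Neumann-type equations of Ustinov and Czachor are known to be covariant under rational Darboux transformations. We study the Hermitian one-field equations of this class, with a bounded Hamiltonian $H$, for density matrices of finite or infinite rank with simple non-zero eigenvalues. (i) For absolutely continuous $H$ we construct a non-rational Darboux transformation that turns all these equations into uncoupled linear Schr\"odinger equations. (ii) For $i\dot\rho=[H,f(\rho)]$ with strictly monotone $f(x)/x$, the transformation exists if and only if the solution self-scatters. (iii) Whether or not it exists, every long-time limit of a nondegenerate equation is reflectionless.
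\end{abstract}

\section{Introduction}

Density matrices obey nonlinear equations in mean-field theories and in nonextensive statistics \cite{CN}. A typical example is
\begin{equation}\label{f}
i\dot\rho=[H,f(\rho)].
\end{equation}
For $f(\rho)=\rho^2$ this is an operator version of the multidimensional Euler top, whose Lax operator $\rho+\lambda H$ goes back to Manakov \cite{Man}. The same Lax operator governs the family
\begin{equation}\label{h}
i\dot\rho=[h(\rho),\rho],\qquad
h(\rho)=\sum_{b=1}^d\frac1{b!}\,\frac{d^b}{d\ve^b}\,g_b(\rho+\ve H)\Big|_{\ve=0},
\end{equation}
with non-Abelian nonlinearities $h(\rho)$.

Ustinov and Czachor \cite{UC} derived Eqs.~(\ref{h}) and their multi-field analogues, and proved that they are covariant under the binary Darboux transformation. Cie\'sli\'nski, Czachor and Ustinov \cite{CCU} extended the theorem to general rational Darboux matrices. The explicit solutions obtained by the Darboux method \cite{LC,ULCK} exhibit self-scattering, that is, they become linear as $t\to\pm\infty$. These covariance theorems need a known seed solution. They do not say what happens to arbitrary initial data, nor which data self-scatter.

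The present paper addresses both questions for $N=1$ in the notation of \cite{UC}. Theorem~1 extends covariance to a non-rational transformation which linearizes the whole family at once. Theorem~2 shows that the domain of this transformation is exactly the set of self-scattering solutions. Theorem~3, the main result, describes the long-time limits of the remaining solutions as well. It assumes no smallness, no smoothness, no decay of the eigenvalues of $\rho$ beyond $\Tr\rho=1$, and nothing about the spectral type of $H$.

The closest earlier work on asymptotics that we know of concerns $2\times2$ Lax matrices. Yuzbashyan, Tsyplyatyev and Altshuler \cite{YTA} argued, on a physical level of rigor, that mean-field BCS dynamics at late times is governed by the non-real branch points of the spectral curve. Reflectionless limit points were obtained by Remling \cite{Rem} for shifts of Jacobi matrices and by Kotani \cite{Kot} for a class of KdV solutions. In our problem the curve has infinitely many sheets, which accumulate at the eigenvalue zero, and the eigenvectors of the Lax operator need not form a basis.

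Several ideas are borrowed. The dual Lax operator comes from \cite{Moser,AHH}. Sorting by a monotone quantity is familiar from Toda flows \cite{DLT}, and Denisov \cite{Den} used analyticity and minors for linear systems of the form (\ref{Phi}) below. Rescaling the spectral parameter near a boundary point is a device from bulk universality \cite{ELS}.

The paper is arranged as follows. Sec.~2 introduces the dual Lax pair, and Sec.~3 contains examples. The linearizing transformation is constructed in Sec.~4. The spectral curve and its boundary values are studied in Sec.~5, and the main theorem is proved in Sec.~6.

\section{The dual Lax pair}

Throughout, $H$ is a bounded self-adjoint operator in a separable Hilbert space, with spectrum in $I=[-R,R]$ and spectral measure ${\bf E}$. The initial value $\rho(0)$ is a density matrix whose non-zero eigenvalues $p_1>p_2>\dots$ are simple. Their number may be infinite.

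In Eq.~(\ref{f}) the function $f$ is real and Lipschitz, with $f(0)=0$. We put $c(x)=f(x)/x$, $c(0)=0$ and $c_j=c(p_j)$. In Eq.~(\ref{h}) the $g_b$ are real on $\R$ and holomorphic near $0$ and near the spectrum of $\rho(0)$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, $\Po$ for the Poisson integral in the upper half-plane $\C_+$, and $d\nu=dE/\pi(1+E^2)$.

Write $\rho=VV^*$, where $V$ is injective and defined on $K=\ell^2$ or $\C^n$. Let $e_j$ be the unit eigenvectors of $G=V^*V$. The dual Lax operator is
\begin{equation}\label{L}
L(w)=V^*(w-H)^{-1}V=\int\frac{\sigma(dE)}{w-E},\qquad\sigma=V^*{\bf E}V.
\end{equation}
It is trace class, $\Im L\le0$ in $\C_+$, and $wL(w)=G+O(1/w)$. Near infinity it therefore has, for each $j$, a simple eigenvalue $m_j(w)\sim p_j/w$, with eigenvector $v_j(w)\to e_j$ and Riesz projector $\Pi_j(w)$. The spectral curve is
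$$
X=\{(w,m):\ w\notin I,\ m\ne0,\ \det(1-L(w)/m)=0\}.
$$
A point $(w,m)$ lies on $X$ exactly when $mw$ is an eigenvalue of $\rho+mH$. We say that the curve \emph{splits} if all the germs $m_j$ extend holomorphically to $\C_+$.

For a bounded Borel function $\xi:I\to K$ with components $\xi_l$, put $V\star\xi=\sum_l\xi_l(H)Ve_l$. Then
\begin{equation}\label{star}
\|V\star\xi\|^2=\int\la\xi,\sigma(dE)\xi\ra\le\int\|\xi\|^2\Tr\sigma(dE).
\end{equation}
For an operator function $W$ define $(V\star W)a=V\star(Wa)$, so that $(V\star W)\star\xi=V\star(W\xi)$.
\medskip

\noindent{\bf Lemma 1.} {\em Eqs.~{\rm(\ref{f})} and {\rm(\ref{h})} have global solutions $\rho(t)=V_tV_t^*$. There is a polynomial $U(w,t)$ in $w$, with Hermitian coefficients bounded uniformly in $t$, such that the solution of
\begin{equation}\label{Phi}
\dot\Phi_t(w)=iU(w,t)\Phi_t(w),\qquad\Phi_0=1,
\end{equation}
satisfies
\begin{equation}\label{Lax}
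V_t=V_0\star\Phi_t^*,\qquad L_t=\Phi_tL_0\Phi_t^{-1}.
\end{equation}
There are also real polynomials $\theta_j$ such that, for all $t$,
\begin{equation}\label{theta}
\|(U(w,t)-\theta_j(w))\Pi_{j,t}(w)\|\le C_j\qquad(|w|\ge R_j).
\end{equation}
For Eq.~{\rm(\ref{f})}, $U=w\,c(G_t)$ and $\theta_j=c_jw$.}

\noindent{\bf Proof:} Eq.~(\ref{h}) is isospectral, so its solution is global. Define $V_t$ by $i\dot V=h(\rho)V$, which keeps $G$ constant. Terms of degree less than $b$ in $g_b$ do not contribute to $h$, so we may take $g_b(x)=x^b\phi_b(x)$. Let $U=\sum_bw^bU_b$ be the polynomial part at infinity of
$$
\phi(w)=\sum_bw^b\phi_b(wL(w)).
$$
We claim that
\begin{equation}\label{V}
i\dot V=\sum_bH^bVU_b.
\end{equation}
Let $S_{a,b}$ be the sum of all words with $a$ letters $\rho$ and $b$ letters $H$. Expanding the identity
$$
(w-H-s\rho)^{-1}V=(w-H)^{-1}V(1-sL(w))^{-1}
$$
in $s$ and $1/w$ shows that $S_{a,b}V$ is the coefficient of $w^{-1}$ in $w^{a+b}(w-H)^{-1}VL^a$. This is (\ref{V}) for $g_b=x^{a+b}$. The general case follows by Runge approximation of the $\phi_b$.

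For Eq.~(\ref{f}) we solve $i\dot V=HVc(V^*V)$, which again has the form (\ref{V}). Lipschitz functions of self-adjoint operators are Lipschitz in $\|\cdot\|_2$ \cite{BS}. Applied to the odd function $f(s^2)/s$ of $\left(\begin{smallmatrix}0&V\\V^*&0\end{smallmatrix}\right)$, this gives local solvability. The norm $\|V\|_2$ is conserved, so the solution is global, and $VV^*$ is the unique Hilbert--Schmidt solution of (\ref{f}). In this case (\ref{Phi}) is read as an integral equation in the strong topology.

By (\ref{V}), $i\dot L$ is the part of $[L,U]$ containing negative powers of $w$. In both cases $[L,U]=O(1/w)$, because $[L,\phi]=0$ and $[G,c(G)]=0$. Hence $i\dot L=[L,U]$, and (\ref{Lax}) follows by uniqueness for linear equations. For real $w$ the operator $\Phi_t(w)$ is unitary, so $G_t$ is injective and has the eigenvalues $p_j$.

For Eq.~(\ref{h}) let $\theta_j$ be the polynomial part of $\sum_bw^b\phi_b(wm_j(w))$. Then (\ref{theta}) follows from $\phi-U=O(1/w)$. For Eq.~(\ref{f}) it follows from $\Pi_{j,t}=e_j(t)e_j(t)^*+O(1/w)$.\fin

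Thus $X$ does not depend on $t$, and
\begin{equation}\label{growth}
\Phi_t(\bar w)^*=\Phi_t(w)^{-1},\qquad
\|\Phi_t(w)^{\pm1}\|\le e^{C|t\Im w|}\quad(|w|\le R+3).
\end{equation}
We call the equation \emph{nondegenerate} at $\rho(0)$ if $\theta_j-\theta_k$ is non-constant for all $j\ne k$.

The Hermitian binary transformation of \cite{UC} has a simple form in these variables. It is $V[1]=(1+(\mu/\bar\mu-1)P)V$, where $P$ projects orthogonally on a solution of $(\rho+\mu H)\varphi=\mu w_0\varphi$. Take $\Im w_0>0$. The vector $u=V^*\varphi$ satisfies $L(w_0)u=\mu u$ and $\mu\varphi=(w_0-H)^{-1}Vu$. The resolvent identity then gives
\begin{equation}\label{binary}
V[1]=V\star W,\qquad W^{-1}=1-\pi_u+\beta\pi_u,\qquad\beta(w)=\frac{w-w_0}{w-\bar w_0},
\end{equation}
where $\pi_u$ projects orthogonally on $u$. Also $L[1]=W^{-1}LW$, since both sides are holomorphic off $I$, have the same jump across $I$, and vanish at infinity.

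\section{Examples}

\subsection{}
\noindent $f(\rho)=\rho^q$, $q>1$.\medskip

Here $c_j=p_j^{q-1}$ is strictly decreasing, so the equation is nondegenerate at every $\rho(0)$ under consideration.

\subsection{}
\noindent $g_{n-1}(x)=x^n$, $n\ge2$, all other $g_b=0$.\medskip

This gives $h(\rho)=\sum_kH^{n-k-1}\rho H^k$ and $\theta_j=p_jw^{n-1}+\dots$, so the equation is nondegenerate. In general the coefficient of $w^d$ in $\theta_j$ is $\phi_d(p_j)$, and it suffices that these numbers be distinct. This covers the quartic nonlinearity of \cite[Sec.~3.3]{UC}, with real parameters, whenever its term cubic in $H$ is present.

\subsection{}
\noindent $p_j=2^{-j}$, $\sigma(dE)=G^{1/2}(1+EB)G^{1/2}\sqrt{4-E^2}\,dE/2\pi$, $B=B^*$, $\|B\|<1/4$.\medskip

Now $L=m_0G^{1/2}(1+m_0B)G^{1/2}$, where $m_0$ is the Cauchy transform of the semicircle law and $|m_0|\le1$. On the circle $|z-p_j|=p_j/4$ we have $\|G(z-G)^{-1}\|\le4$. Hence this circle encloses exactly one eigenvalue of $L/m_0$ for every $w\in\C_+$. The curve splits although the rank is infinite and all the levels may be coupled.

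\subsection{}
\noindent $\rho={\rm diag}(p_1,p_2)$, $H=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.\medskip

One finds
$$
(m_1-m_2)^2=\frac{(p_1-p_2)^2w^2+4p_1p_2}{(w^2-1)^2},
$$
which has a simple zero in $\C_+$. Replace $H$ by $H\otimes1+\ve\,1\otimes x$ on $\C^2\otimes L^2(-1,1)$, and tensor $\rho$ with a pure state. For small $\ve>0$ the branch point survives by Rouch\'e's theorem, and it also survives small perturbations of $V$ of any rank. So there is an open set of data with absolutely continuous $H$ whose curve does not split.

\section{Linearizing Darboux transformation}

In this section $H$ is absolutely continuous. For an operator $A$ on $K$, let $A^{\wedge k}$ be its exterior power and $A^{(k)}$ its action on $k$-vectors by the Leibniz rule.

We call $V$ \emph{triangularizable} in $\C_+$ if for every $k$ there is a bounded holomorphic function $\omega_k\not\equiv0$ on $\C_+$ which near infinity is proportional to $v_1\wedge\dots\wedge v_k$. Divide $\omega_k$ by the outer function of modulus $\|\omega_k(E)\|$ and by the greatest common inner divisor of its components \cite{Duren}. Then $\|\omega_k\|=1$ almost everywhere on $\R$, and $\omega_k$ is unique up to a constant phase. We always use this normalization.

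By analytic continuation the $\omega_k$ are decomposable and define a flag invariant under $L$. Hence for almost every $E$ there are orthonormal vectors $u_k(E)$ with $\omega_k=u_1\wedge\dots\wedge u_k$. The vector $u_k$ is the contraction of $\omega_k$ with $\omega_{k-1}$. The transformation is
\begin{equation}\label{DT}
V\mapsto(\chi_1,\chi_2,\dots),\qquad\chi_k=V\star u_k.
\end{equation}
It has the form (\ref{binary}), with the rational factor $W$ replaced by $(u_1,u_2,\dots)$.
\medskip

\noindent{\bf Theorem 1.} {\em Let $V_0$ be triangularizable. For each of Eqs.~{\rm(\ref{f})}, {\rm(\ref{h})}, $V_t$ is triangularizable for all $t$ and, up to the choice of phases,
$$
\chi_k(t)=e^{-it\theta_k(H)}\chi_k(0).
$$
Moreover $\la\chi_k,(w-H)^{-1}\chi_k\ra=m_k(w)$. In particular the curve splits and $\|\chi_k\|^2=p_k$.}

\noindent{\bf Proof:} Put
\begin{equation}\label{omt}
\omega_{k,t}=e^{-it(\theta_1+\dots+\theta_k)}\Phi_t^{\wedge k}\omega_k.
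\end{equation}
This function has norm one on $\R$ and is bounded on bounded subsets of $\C_+$. By (\ref{theta}), $\|e^{-it\theta_j}\Phi_tv_j\|\le e^{C_j|t|}\|v_j\|$ for large $|w|$, so it is also bounded near infinity. Therefore $\|\omega_{k,t}\|\le1$ in $\C_+$.

The same argument, run backwards in time, shows that an inner divisor of $\omega_{k,t}$ divides $\omega_k$. So $\omega_{k,t}$ is the normalized $k$-vector of $V_t$, and $u_k(t)=e^{-it\theta_k}\Phi_tu_k(0)$. By (\ref{Lax}),
$$
\chi_k(t)=V_0\star(\Phi_t^*u_k(t))=e^{-it\theta_k(H)}\chi_k(0).
$$

Since $\omega_k$ has no zeros, the equation $L^{(k)}\omega_k=(m_1+\dots+m_k)\omega_k$ continues every $m_k$ to $\C_+$. There $m_k$ is a diagonal entry of $L$ in an orthonormal system adapted to the flag, so $0\le-\Im m_k\le-\Im\Tr L$. Thus $m_k$ is the Cauchy transform of an absolutely continuous measure with density $-\pi^{-1}\Im\la u_k,L(E+i0)u_k\ra$. By (\ref{star}) this is the spectral measure of $\chi_k$.\fin

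Consequently $\bigoplus_k|\chi_k\ra\la\chi_k|$ solves the same nonlinear equation with the Hamiltonian $\bigoplus H$, and its Lax operator is ${\rm diag}(m_k)$.

The binary transformation (\ref{binary}) becomes diagonal too. The new normalized $k$-vector is $\beta^{-\epsilon_k}(W^{-1})^{\wedge k}\omega_k$, where $\epsilon_k=1$ if $u$ lies in the subspace defined by $\omega_k(w_0)$ and $\epsilon_k=0$ otherwise. The sequence $\epsilon_k$ is nondecreasing. So at most one $\chi_k$ changes, and it is multiplied by $\beta(H)^{-1}$.

We say that a solution of Eq.~(\ref{f}) \emph{self-scatters} as $t\to+\infty$ if there are vectors $y_k$ with $\|y_k\|^2=p_k$ such that
$$
\Big\|\rho(t)-\sum_k|y_k(t)\ra\la y_k(t)|\Big\|_1\to0,\qquad y_k(t)=e^{-ic_ktH}y_k.
$$
This is the continuous-spectrum counterpart of the behavior found in \cite{LC,ULCK}.
\medskip

\noindent{\bf Theorem 2.} {\em Let $c_1>c_2>\dots$.

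{\rm(a)} The solution of Eq.~{\rm(\ref{f})} self-scatters as $t\to+\infty$ if and only if $V_0$ is triangularizable in $\C_+$. In that case one can take $y_k=\chi_k(0)$. The same holds for $t\to-\infty$ with the lower half-plane.

{\rm(b)} If $\sum_kp_k^\alpha<\infty$ for some $\alpha<1/4$, then self-scattering in either direction of time is equivalent to the splitting of the curve.}
\medskip

For increasing $c_k$ the two half-planes exchange their roles, as one sees by changing the signs of $f$ and $t$.

\noindent{\bf Proof:} The two directions of time are symmetric, so let $t\to+\infty$. Put $e_{[k]}(t)=e_1(t)\wedge\dots\wedge e_k(t)$ and $s_k=c_1+\dots+c_k$.

\emph{Sufficiency.} Let $\omega^\perp_{k,t}$ be the component of (\ref{omt}) orthogonal to $e_{[k]}(t)$. For $w\in\C_+$,
$$
\frac d{dt}\|\omega_{k,t}\|^2
=2\Im w\,\la\omega_{k,t},(s_k-c(G_t)^{(k)})\omega_{k,t}\ra
\ge2(c_k-c_{k+1})\Im w\,\|\omega^\perp_{k,t}\|^2.
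$$
(If $k$ is the rank, then $\omega_{k,t}^\perp=0$ and the derivative vanishes.) Since $\|\omega_{k,t}\|\le1$, the function $\|\omega_{k,t}^\perp(w)\|^2$ is integrable in $t$. It is also Lipschitz in $t$, so it tends to zero.

Any limit point $a$ of the holomorphic functions $a_t=\la e_{[k]}(t),\omega_{k,t}\ra$ therefore satisfies $\|\omega_k(w)\|\le|a(w)|\le1$. This means that $a$ is inner and divides $\omega_k$. So $a$ is a unimodular constant, $|a_t(i)|\to1$, and
$$
\int\Big\|\omega_{k,t}-\frac{a_t(i)}{|a_t(i)|}\,e_{[k]}(t)\Big\|^2d\nu=2-2|a_t(i)|\to0.
$$
Put $\xi_k(t,E)=e^{ic_ktE}\Phi_t(E)^*e_k(t)$. Contracting the last relation for $k$ with that for $k-1$ gives
\begin{equation}\label{xi}
\xi_k(t)-b_k(t)u_k\to0\quad\mbox{in }L^2(\nu),
\end{equation}
for some unimodular numbers $b_k(t)$. Now $V_0\star\xi_k(t)=e^{ic_ktH}V_te_k(t)$, and $\Tr\sigma$ is absolutely continuous. By (\ref{star}), $e^{ic_ktH}V_te_k(t)-b_k(t)\chi_k(0)\to0$. Since $\sum p_k<\infty$, trace-norm convergence follows.

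\emph{Necessity.} By the Riemann--Lebesgue lemma the $y_k(t)$ are asymptotically orthogonal, so $\rho(t)y_k(t)-p_ky_k(t)\to0$. As $p_k$ is simple and isolated, we can choose the phases of $e_k(t)$ so that $V_te_k(t)-y_k(t)\to0$. The same lemma and dominated convergence give
$$
L_t(w)e_k(t)-\mu_k(w)e_k(t)\to0,\qquad\mu_k(w)=\la y_k,(w-H)^{-1}y_k\ra.
$$
By (\ref{Phi}), the operator $e^{its_kw}(\Phi_t^{-1})^{\wedge k}$ is a contraction for $w\in\C_+$ and $t>0$. Let $\Xi$ be a weak-$*$ limit point of the bounded holomorphic functions $e^{its_kw}(\Phi_t^{-1})^{\wedge k}e_{[k]}(t)$. Then $L_0^{(k)}\Xi=(\mu_1+\dots+\mu_k)\Xi$. The largest eigenvalue $p_1+\dots+p_k$ of $G^{(k)}$ is simple and isolated. So near infinity $\Xi$ is proportional to $v_1\wedge\dots\wedge v_k$.

It remains to show that $\Xi\not\equiv0$. Assume inductively that $\omega_1,\dots,\omega_{k-1}$ exist, so that (\ref{xi}) holds for all smaller indices. Along a subsequence $\xi_k(t)$ has a weak-$*$ limit $\xi$, orthogonal to $u_1,\dots,u_{k-1}$. On $\R$, $\Xi$ is a unimodular multiple of $u_1\wedge\dots\wedge u_{k-1}\wedge\xi$. Since $V_0\star\xi=y_k\ne0$, we get $\Xi\not\equiv0$.

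\emph{Part} (b). By Theorem~1 we only need to show that splitting implies triangularizability. The continued $m_j$ is an eigenvalue of $L$ wherever it is non-zero, so $\Im m_j<0$ in $\C_+$. Take the eigenvector $v_j={\rm adj}(1-L/m_j)e_j$, where ${\rm adj}$ is the adjugate. It is non-zero near infinity. Hadamard's inequality gives
$$
\log\|v_j\|\le\sum_k\log\Big(1+\frac{\|e_k^*L\|}{|m_j|}\Big)
\le C\sum_k\Big(\frac{\|e_k^*L\|}{|m_j|}\Big)^{2\alpha}.
$$
The row $e_k^*L$ is the Cauchy transform of a Hilbert-space-valued measure of variation at most $\sqrt{p_k}$. Since $4\alpha<1$, Kolmogorov's inequality (see Sec.~5) gives a harmonic majorant $h_k$ of $\|e_k^*L\|^{4\alpha}$ with $h_k(i)\le Cp_k^{2\alpha}$. The function $|m_j|^{-4\alpha}$ has a harmonic majorant $h_0$, because $\Im(1/m_j)>0$.

The sum $\sum_k\sqrt{h_0h_k}$ is superharmonic and finite at $i$. Hence $\log\|v_j\|$ has a harmonic majorant, and a non-zero scalar multiple of $v_j$ is bounded and holomorphic. Wedge products of these multiples give the $\omega_k$.\fin

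The data of Example~3.3 therefore self-scatter in both directions of time. The perturbed data of Example~3.4 do not self-scatter in either direction.

\section{The spectral curve}

From now on $H$ has arbitrary spectral type. We use the following classical facts.
\begin{itemize}
\item[(F1)] The Cauchy transform of a Hilbert-space-valued measure of finite variation has nontangential limits almost everywhere. Its nontangential maximal function is in weak $L^1$, with a bound proportional to the variation \cite{Stein,Yaf}. This implies the Kolmogorov inequality used above. In particular $\Lambda=L(E+i0)$ exists in $\|\cdot\|_2$ for almost every $E$. We denote its non-zero eigenvalues by $\ell_j$.
\item[(F2)] (Liv\v{s}ic \cite[Ch.~V, Theorem~2.1]{GK}.) If $A$ is compact and $\Im A$ is semidefinite and trace class, then $\sum|\Im\lambda_j(A)|\le\|\Im A\|_1$. Equality holds if and only if the root vectors of $A$ are complete.
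\item[(F3)] (Schur--Weyl \cite{GK}.) For Hilbert--Schmidt $A$, $\sum|\lambda_j(A)|^2\le\|A\|_2^2$, with equality if and only if $A$ is normal.
\item[(F4)] (Riesz--Privalov \cite[Ch.~10]{Duren}.) A bounded holomorphic function in a Jordan domain with rectifiable boundary has nontangential limits almost everywhere. If they vanish on a set of positive length, the function is zero.
\item[(F5)] (Marcinkiewicz \cite[Ch.~I]{Stein}.) For closed $A\subset\R$ and almost every $E\in A$,
$\int\min({\rm dist}(s,A),1)\,(s-E)^{-2}ds<\infty$.
\end{itemize}

Let $\psi_j(t)=V_te_j(t)/\sqrt{p_j}$ be the eigenvectors of $\rho(t)$. In the basis $e_j(t)$, the operator $L_t$ has the matrix
\begin{equation}\label{hat}
\hat L_t(w)_{jk}=\sqrt{p_jp_k}\,\la\psi_j(t),(w-H)^{-1}\psi_k(t)\ra.
\end{equation}
It is a holomorphic matrix of norm at most $1/{\rm dist}(w,I)$, multiplied on both sides by the Hilbert--Schmidt matrix ${\rm diag}(\sqrt{p_j})$. By Montel's theorem the family $\hat L_t$ is precompact for locally uniform convergence in $\|\cdot\|_1$. Every limit has the same determinant $\det(1-L/m)$. It is also the Cauchy transform of a positive measure on $I$ of total mass ${\rm diag}(p_j)$, and so has the form (\ref{L}) by Naimark's dilation theorem.

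Let $Y$ be the curve of triples $(w,m,m')$ with $(w,m),(w,m')\in X$. Let $X^\circ\subset X$ consist of the algebraically simple eigenvalues, and let $\Pi$ be the Riesz projector of $L_0$ on $X^\circ$. Let $Y^\circ$ consist of the triples with both points in $X^\circ$ and $m\ne m'$.
\medskip

\noindent{\bf Lemma 2.} {\em Every irreducible component $Z$ of $Y$ contains a germ $(w,m_j(w),m_k(w))$ at infinity. The set $X\setminus X^\circ$ is discrete in $X$.}

\noindent{\bf Proof:} Let $s(w)$ be the maximum of $|mm'|$ over the points of $Z$ above $w$, and zero if there are none. It is upper semicontinuous. Every local branch of $Z$ is a finite cover of a disc, so $\log s$ is subharmonic in the connected set $\C\setminus I$. Hence $s>0$ outside a polar set, and $Z$ contains a nonsingular point of $Y$ with real $w>R$.

For such $w$ the operator $L(w)$ is positive. By Rellich's theorem \cite{Kato} its eigenvalues continue analytically along the real axis as long as they stay away from zero. Along such a branch, with a unit eigenvector $v$,
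$$
\frac{dm}{dw}=-\|(w-H)^{-1}Vv\|^2\ge-\frac m{w-R}.
$$
So $(w-R)m$ is nondecreasing, and the branch continues to $+\infty$. There $wm$ has a positive limit, which must be one of the $p_j$. The same applies to $m'$.

Applied to the diagonal of $Y$, this shows that every component of $X$ contains points of $X^\circ$. The multiple eigenvalues are the zeros of $\partial_m\det(1-L/m)$ on $X$, so they are isolated.\fin

\noindent{\bf Lemma 3.} {\em For almost every $E$, $\Im\Lambda$ is trace class and $\sum_j\Im\ell_j=\Tr\Im\Lambda$.}

\noindent{\bf Proof:} Put $a(E)=|\Im(\Tr L)(E+i0)|-\sum_j|\Im\ell_j|$. Fatou's lemma gives $\|\Im\Lambda\|_1\le|\Im(\Tr L)(E+i0)|$. By (F2), $a\ge0$, and it suffices to prove $a=0$ almost everywhere.

For $\tau>0$ the function $\log|\det(1+i\tau L)|$ is harmonic and nonnegative in $\C_+$, since $|1+i\tau m|\ge1$ when $\Im m\le0$. Write $\det(1+i\tau L)=\det_2(1+i\tau L)\,e^{i\tau\Tr L}$. The regularized determinant $\det_2$ is continuous in $\|\cdot\|_2$, so the boundary value of our function is
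$$
\sum_j\log|1+i\tau\ell_j|+\tau a(E)\ge\tau a(E).
$$
A nonnegative harmonic function dominates the Poisson integral of its boundary values. Therefore
$$
\tau\int a\,d\nu\le\sum_j\log\big(1+\tau|\lambda_j(L(i))|\big)=o(\tau)\qquad(\tau\to\infty),
$$
because $L(i)$ is trace class.\fin

In the next two lemmas the equation is nondegenerate.
\medskip

\noindent{\bf Lemma 4.} {\em Every sequence $t\to+\infty$ has a subsequence along which, locally uniformly on $X^\circ$,
\begin{equation}\label{gamma}
\limsup\big(t^{-1}\log\|\Phi_t\Pi\|+\gamma\big)\le0,\qquad
\limsup\big(t^{-1}\log\|\Pi\Phi_t^{-1}\|-\gamma\big)\le0,
\end{equation}
where $\gamma$ is harmonic and $|\gamma|\le C|\Im w|$ for $|w|\le R+3$. The function $\gamma(w,m)-\gamma(w,m')$ is not constant on any open subset of $Y^\circ$.}

\noindent{\bf Proof:} The functions $t^{-1}\log\|\Phi_t\Pi\|$ and $t^{-1}\log\|\Pi\Phi_t^{-1}\|$ are subharmonic and locally uniformly bounded. Since $\Pi$ has rank one,
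$$
\|\Phi_t\Pi\|\,\|\Pi\Phi_t^{-1}\|=\|\Pi\|\,\|\Phi_t\Pi\Phi_t^{-1}\|.
$$
Here $\Phi_t\Pi\Phi_t^{-1}$ is the Riesz projector of $L_t$. It is locally bounded uniformly in $t$, because the $\hat L_t$ lie in a compact set of operator functions with the same spectrum. So the sum of the two subharmonic functions tends to zero.

Along a subsequence they converge in $L^1_{\rm loc}$ to $-\gamma$ and $\gamma$. Both limits are subharmonic, so $\gamma$ is harmonic. Hartogs' lemma \cite[Sec.~3.2]{Hor} gives (\ref{gamma}), and (\ref{growth}) gives the bound on $\gamma$.

By (\ref{theta}), $\gamma(w,m_j(w))=\Im\theta_j(w)+O(1)$ at infinity. By Lemma~2, each connected component of $Y^\circ$ is an irreducible component of $Y$ with a discrete set removed, and contains a germ with $j\ne k$. On this germ the harmonic function $\gamma(w,m)-\gamma(w,m')$ equals $\Im(\theta_j-\theta_k)+O(1)$, which is unbounded.\fin

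The next lemma carries (\ref{gamma}) to distance $1/t$ from the real axis, with a bounded error in the exponent.
\medskip

\noindent{\bf Lemma 5.} {\em For almost every $E\in I$ the eigenvalues $\ell_j$ of $\Lambda=L_0(E+i0)$ are algebraically simple. If $Q_j$ are their Riesz projectors, there are pairwise distinct real numbers $\kappa_j$ and constants $M_j$ such that, along the subsequence of Lemma~4 and for all $y>0$,
\begin{equation}\label{kappa}
\begin{aligned}
\limsup\|\Phi_t(E+iy/t)Q_j\|&\le M_je^{-\kappa_jy},\\
\limsup\|Q_j\Phi_t(E+iy/t)^{-1}\|&\le M_je^{\kappa_jy}.
\end{aligned}
\end{equation}}

\noindent{\bf Proof:} Take a positive integer $M$ and a circle $\Gamma$ with rational centre and radius, with $0$ outside it. Let $A$ be the compact set of $E\in I$ such that
$$
\|(m-L_0(w))^{-1}\|\le M\quad\mbox{for }m\in\Gamma,\quad|\Re w-E|\le2\Im w,\quad0<\Im w\le1/M.
$$
If the nontangential limit $\Lambda$ exists at $E$, each $\ell_j$ is the only eigenvalue inside some $\Gamma$, and $E$ belongs to the corresponding $A$ for large $M$. There are countably many pairs $(\Gamma,M)$, so it suffices to argue almost everywhere on one set $A$.

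Put $d(s)={\rm dist}(s,A)$ and
$$
D=\{w:\ d(\Re w)<\Im w<1/(2M)\}.
$$
This set has finitely many components, each a Jordan domain with rectifiable boundary. Splitting $A$, we may assume that $D$ is connected. At a density point of $A$, $D$ contains the tip of every Stolz angle.

The discriminant of the eigenvalues inside $\Gamma$ is bounded and holomorphic in $D$. It is not identically zero, by Lemma~2. By (F4) the $\ell_j$ are simple almost everywhere. We may thus assume that $\Gamma$ encloses one simple eigenvalue $m(w)$ in the cones defining $A$. Then $\Pi$ and $\gamma$ are functions of $w$ there, and $\|\Pi\|\le M'$.

For $w\in D$ the disc of radius $\Im w/4$ about $w$ lies in one of these cones. Since $|\gamma|\le C\Im w$, the holomorphic function $\kappa=\partial_{\Im w}\gamma+i\,\partial_{\Re w}\gamma$ is bounded in $D$. So it has a nontangential limit $\kappa(E)$ almost everywhere on $A$. Integrating along rays, we get
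$$
t\,\gamma(E+x/t)\to\Im(\kappa(E)x)\qquad(x\in\C_+).
$$
The bound on $\gamma$ forces $\kappa(E)$ to be real.

Suppose the limits for two different eigenvalues agreed on a set of positive measure. Apply (F4) in the domain built on the intersection of the two sets $A$. Then $\gamma(w,m)-\gamma(w,m')$ would be constant on an open subset of $Y^\circ$, contrary to Lemma~4. So the $\kappa_j$ are distinct almost everywhere.

Now consider the subharmonic function
$$
F_t=\max\big\{0,\ t^{-1}\log(\|\Phi_t\Pi\|/M')+\gamma\big\}.
$$
In $\overline D\cap\C_+$ we have $F_t\le2C\Im w$. Together with (\ref{gamma}), this gives $\ve_t=\sup F_t\to0$. Put $\beta_t=C'\min(d,\ve_t)$ with $C'=16C+4$.

On the interval $|s'-s|\le d(s)/2$ we have $d(s')\ge d(s)/2$. The harmonic measure of this interval, seen from $s+id(s)$, exceeds $1/4$. Hence $\Po[\beta_t]\ge\min(2Cd(s),\ve_t)\ge F_t$ at the boundary point $s+id(s)$. By the maximum principle, $F_t\le\Po[\beta_t]+2M\ve_t\Im w$ in $D$. For $E\in A$ and large $t$ this yields
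$$
tF_t(E+iy/t)\le y\Big(\frac{C'}\pi\int\frac{\min(d(s),\ve_t)}{(s-E)^2}\,ds+2M\ve_t\Big).
$$
By (F5) and dominated convergence, the right side tends to zero for almost every $E\in A$.

Finally, $t\gamma(E+iy/t)\to\kappa(E)y$, the projector $\Pi(E+iy/t)$ converges in norm, and $\Phi_t(E+iy/t)$ is bounded by (\ref{growth}). The first estimate in (\ref{kappa}) follows. The second is proved in the same way from the second half of (\ref{gamma}).\fin

\section{The main theorem}

We call a Lax operator \emph{reflectionless} if $L(E+i0)$ is normal for almost every $E$. Since $L(E-i0)=L(E+i0)^*$, this says that the boundary values on the two sides of the real axis commute. Neither the flow nor the binary transformation can create this property in finitely many steps or in finite time, because both conjugate $L(E+i0)$ by unitary operators.
\medskip

\noindent{\bf Theorem 3.} {\em Let $H$ be bounded and self-adjoint, and let $\rho(0)$ be a density matrix of any rank with simple non-zero eigenvalues. Suppose that Eq.~{\rm(\ref{f})} or {\rm(\ref{h})} is nondegenerate at $\rho(0)$. Then every sequence $t\to\pm\infty$ has a subsequence along which the matrix {\rm(\ref{hat})} converges in trace norm, locally uniformly in $\C\setminus I$. Every limit $L_\infty$ is a reflectionless Lax operator with the same spectral curve as $L_0$.}

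\noindent{\bf Proof:} Only the reflectionless property remains to be proved. Reversing time if necessary, let $t\to+\infty$, and pass to a subsequence as in Lemma~4. Fix $E\in I$ for which Lemmas~3 and 5 hold. Let $r_j$ and $r_j^\vee$ be the eigenvectors of $\Lambda$ and $\Lambda^*$ for $\ell_j$ and $\bar\ell_j$.

\emph{Step 1: a Schur system ordered by the $\kappa_j$.} Let $\mathcal F_j$ be the closed span of the $r_l$ with $\kappa_l\ge\kappa_j$, and $\mathcal F_j'$ that of the $r_l$ with $\kappa_l>\kappa_j$. By biorthogonality, $\mathcal F_j\ominus\mathcal F_j'$ is spanned by one unit vector $z_j$. The $z_j$ are orthonormal. The entries $\Lambda_{jk}=\la z_j,\Lambda z_k\ra$ vanish for $\kappa_j<\kappa_k$, and $\Lambda_{jj}=\ell_j$.

We claim that
\begin{equation}\label{schur}
\Lambda=\sum_{\kappa_j\ge\kappa_k}\Lambda_{jk}\,z_jz_k^*.
\end{equation}
Let $\mathcal N$ be the orthogonal complement of the $z_j$. By Lemma~3, $\Im\Lambda$ vanishes on $\mathcal N$. The orthogonal projector $Q$ on $\mathcal F_j$ or on $\mathcal F_j'$ preserves $\mathcal N$. For $\xi\in\mathcal N$ we therefore have $\Lambda Q\xi\in{\rm Ran}\,Q$ and $\Lambda(1-Q)\xi=\Lambda^*(1-Q)\xi\in\ker Q$. Thus $Q\Lambda\xi=\Lambda Q\xi$, and subtracting the two cases gives $\la z_j,\Lambda\xi\ra=0$.

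So $\mathcal N$ is invariant, and $\Lambda$ is compact and self-adjoint on it. No $r_j$ lies in $\mathcal N$. Hence $\Lambda$ and $\Lambda^*$ vanish on $\mathcal N$, which proves (\ref{schur}).

We also need
\begin{equation}\label{dual}
z_j\in\overline{\rm span}\,\{r_l^\vee:\ \kappa_l\le\kappa_j\}.
\end{equation}
The operator $\Lambda^*$ is block triangular with respect to $\mathcal F_j'$ and its complement. By Lemma~3 it gives equality in (F2), and so must each diagonal block. Hence $(\mathcal F_j')^\perp$ is spanned by the $r_l^\vee$ with $\kappa_l\le\kappa_j$ together with $\ker\Lambda^*$. Since $\Im\Lambda\le0$, we have $\ker\Lambda^*=\ker\Lambda$, and this subspace is orthogonal to $z_j$ and to all $r_l^\vee$. This proves (\ref{dual}).

\emph{Step 2: the rescaled wave function.} Put
$$
T_t(x)=\Phi_t(E)^{-1}\Phi_t(E+x/t).
$$
By (\ref{growth}), $\|T_t(x)\|\le e^{C|\Im x|}$ for $|x|\le t$, and $T_t(\bar x)^*=T_t(x)^{-1}$. Let $T$ be any limit point in the weak operator topology, locally uniformly in $x$. It is entire of exponential type and contractive on $\R$, with $T(0)=1$. By (\ref{kappa}),
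$$
\|T(iy)r_l\|=O(e^{-\kappa_ly}),\qquad\|T(-iy)r_l^\vee\|=O(e^{\kappa_ly})\qquad(y\to+\infty).
$$

Let $\xi$ be a finite combination of the $r_l$ with $\kappa_l\ge\kappa_j$. The Phragm\'en--Lindel\"of principle gives $\|e^{-i\kappa_jx}T(x)\xi\|\le\|\xi\|$ in the upper half-plane. The constant is now one, so the bound extends to the closed span and holds for $\xi=z_j$. By (\ref{dual}) the same argument applies in the lower half-plane. Liouville's theorem gives $T(x)z_j=e^{i\kappa_jx}z_j$.

For real $x$ the $T_t(x)$ are unitary, so $T_t(x)z_j\to e^{i\kappa_jx}z_j$ in norm. By Vitali's theorem this holds for all complex $x$.

\emph{Step 3: the norm near the real axis.} By (\ref{Lax}), $L_t(E+iy/t)$ is unitarily equivalent to $T_t(iy)L_0(E+iy/t)T_t(-iy)^*$. The middle factor tends to $\Lambda$ in $\|\cdot\|_2$, and the outer factors are bounded. Step~2 and (\ref{schur}) give
$$
\|L_t(E+iy/t)\|_2^2\to N_y(E)^2:=\sum_{\kappa_j\ge\kappa_k}e^{-2(\kappa_j-\kappa_k)y}|\Lambda_{jk}|^2.
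$$
As $y\to\infty$, $N_y(E)^2$ decreases to $N(E)^2:=\sum_j|\ell_j|^2$. For $E\notin I$ the operator $L_0(E)$ is self-adjoint, and the same statements hold with $N_y=N=\|L_0(E)\|_2$.

\emph{Step 4: return to the half-plane.} The function $\log\|L_t(w+iy/t)\|_2$ is subharmonic and bounded above in $\C_+$. Therefore
$$
\log\|L_t(w+iy/t)\|_2\le\Po\big[\log\|L_t(\,\cdot+iy/t)\|_2\big](w).
$$
For $|E|>R+1$ the integrand is at most zero. For $|E|\le R+1$ and $t\ge y$ it is at most
$$
2Cy+\log^+\sup_{\eta>0}\|L_0(E+i\eta)\|_2,
$$
which is integrable by (F1). Fatou's lemma gives $\log\|L_\infty\|_2\le\Po[\log N_y]$. Letting $y\to\infty$, we obtain $\log\|L_\infty\|_2\le\Po[\log N]$ by monotone convergence. On the boundary this reads
$$
\|L_\infty(E+i0)\|_2^2\le\sum_j|\ell_j|^2\qquad\mbox{almost everywhere.}
$$

The operators $L_\infty$ and $L_0$ have the same determinant $\det_2(1-L/m)$, and this identity passes to the boundary. So the $\ell_j$ are also the non-zero eigenvalues of $L_\infty(E+i0)$. By (F3), this operator is normal.\fin

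The theorem determines the spectrum of the limiting state at each energy. Let $\sigma'(E)=-\pi^{-1}\Im L(E+i0)$ be the density of $\sigma$.
\medskip

\noindent{\bf Corollary.} {\em For almost every $E$, the non-zero eigenvalues of $\sigma'_\infty(E)$ are the non-zero numbers among $-\pi^{-1}\Im\ell_j(E)$. They depend only on the initial data, and not on the equation or on the limit point. For every concave $S\ge0$ on $[0,\infty)$ with $S(0)=0$, and every Lax operator with the same spectral curve,
$$
\Tr S(\sigma'(E))\le\Tr S(\sigma_\infty'(E))\qquad\mbox{almost everywhere.}
$$}

\noindent{\bf Proof:} The first statement follows from normality. For the second, orthonormalize the eigenvectors of $L(E+i0)$. In this system $\sigma'$ has the diagonal entries $-\pi^{-1}\Im\ell_j$, and by Lemma~3 it vanishes on the orthogonal complement. Jensen's inequality completes the proof.\fin

Thus every long-time limit maximizes all these energy-resolved entropies among the states with the given spectral curve.

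\section{Conclusions}

For the one-field equations, Darboux covariance extends beyond rational matrices to a transformation that linearizes the whole family. For Eq.~(\ref{f}) with strictly monotone $f(x)/x$ and absolutely continuous $H$, this transformation exists exactly for the self-scattering solutions. When the eigenvalues of $\rho$ decay fast enough, the only obstruction is that the spectral curve may fail to split. Nondegenerate equations relax to the reflectionless set whether or not the transformation exists.

Some questions remain open. Theorem~3 identifies the limit points but does not assert convergence to a single reflectionless trajectory. We do not know whether the exponent $1/4$ in Theorem~2(b) is optimal. Unbounded Hamiltonians, multiple eigenvalues of $\rho$, and the multi-field equations of \cite{UC}, including the Nahm equations, are not covered by these proofs.

\begin{thebibliography}{99}
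\bibitem{CN} M. Czachor and J. Naudts, Phys. Rev. E {\bf 59}, R2497 (1999).
\bibitem{Man} S. V. Manakov, Funct. Anal. Appl. {\bf 10}, 328 (1976).
\bibitem{UC} N. V. Ustinov and M. Czachor, \emph{Darboux-integrable equations with non-Abelian nonlinearities}, arXiv:nlin/0011013.
\bibitem{CCU} J. L. Cie\'sli\'nski, M. Czachor and N. V. Ustinov, J. Math. Phys. {\bf 44}, 1763 (2003); arXiv:nlin/0205061.
\bibitem{LC} S. B. Leble and M. Czachor, Phys. Rev. E {\bf 58}, 7091 (1998).
\bibitem{ULCK} N. V. Ustinov, S. B. Leble, M. Czachor and M. Kuna, Phys. Lett. A {\bf 279}, 333 (2001); arXiv:quant-ph/0005030.
\bibitem{YTA} E. A. Yuzbashyan, O. Tsyplyatyev and B. L. Altshuler, Phys. Rev. Lett. {\bf 96}, 097005 (2006).
\bibitem{Rem} C. Remling, Ann. of Math. {\bf 174}, 125 (2011).
\bibitem{Kot} S. Kotani, \emph{On limit set of KdV flow: An extension of Remling theorem}, arXiv:1304.6785.
\bibitem{Moser} J. Moser, \emph{Geometry of quadrics and spectral theory}, in The Chern Symposium 1979 (Springer, 1980).
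\bibitem{AHH} M. R. Adams, J. Harnad and J. Hurtubise, Lett. Math. Phys. {\bf 20}, 299 (1990).
\bibitem{DLT} P. Deift, L. C. Li and C. Tomei, J. Funct. Anal. {\bf 64}, 358 (1985).
\bibitem{Den} S. A. Denisov, \emph{The generic behavior of solutions to some evolution equations: asymptotics and Sobolev norms}, arXiv:0908.2419.
\bibitem{ELS} B. Eichinger, M. Luki\'c and B. Simanek, \emph{An approach to universality using Weyl $m$-functions}, arXiv:2108.01629.
\bibitem{BS} M. Sh. Birman and M. Solomyak, Integral Equations Operator Theory {\bf 47}, 131 (2003).
\bibitem{Duren} P. L. Duren, \emph{Theory of $H^p$ Spaces} (Academic Press, 1970).
\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions} (Princeton University Press, 1970).
\bibitem{Yaf} D. R. Yafaev, \emph{Mathematical Scattering Theory: General Theory} (AMS, 1992), Ch.~6.
\bibitem{GK} I. C. Gohberg and M. G. Krein, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators} (AMS, 1969).
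\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1976), Ch.~VII.
\bibitem{Hor} L. H\"ormander, \emph{Notions of Convexity} (Birkh\"auser, 1994).
\end{thebibliography}

\end{document}
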